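\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bP}{\bar\Phi}
\newcommand{\cT}{\mathcal T}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Limiting distribution of the largest average submatrix and subtensor
of every sublinear size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an $n\times\cdots\times n$ tensor of fixed order $m\ge2$ with independent
standard normal entries, and consider the largest average of a $k\times\cdots\times k$
subtensor. We obtain its limiting distribution and its asymptotic variance for all
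$k=o(n)$. The limit is the Gumbel distribution if $k^{m+1}n^{-m}\log(n/k)\to0$, the
normal distribution if this quantity tends to infinity, and a convolution of the two
if it has a finite positive limit. For matrices the transition occurs when $k$ is of
order $n^{2/3}(\log n)^{-1/3}$. A limiting distribution was previously known for
$m=2$ and $k\le c\log n/\log\log n$.
\end{abstract}

\section{Introduction}

Let $m\ge2$ be a fixed integer, let $[n]=\{1,\dots,n\}$, and let
$X=(x_{\mathbf i})_{\mathbf i\in[n]^m}$ have i.i.d.\ $N(0,1)$ entries. A \emph{box} is a
set $A=S_1\times\cdots\times S_m$ with $S_j\subset[n]$ and $|S_j|=k$ for each $j$. Define
\begin{equation}\label{def}
X_A=\frac1{k^{m/2}}\sum_{\mathbf i\in A}x_{\mathbf i},\qquad M_n=\max_A X_A .
\end{equation}
Then $k^{-m/2}M_n$ is the largest average of a $k\times\cdots\times k$ subtensor. For
$m=2$ this statistic is used in biclustering (Shabalin \emph{et al.}\ \cite{SWPN}) and in
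the detection of a hidden submatrix (Butucea and Ingster \cite{BI}). Sun and Nobel
\cite{SN} studied the largest size of a submatrix with a prescribed average. Gamarnik
and Li \cite{GL} and Bhamidi \emph{et al.}\ \cite{BGG} analyzed algorithms that search
for large values of $X_A$.

The subject of this paper is the asymptotic distribution of $M_n$. There are
$N=\binom nk^m$ boxes. Let $\bP$ be the standard normal tail function, and define
$u=u_n$ by $N\bP(u)=1$. For $m=2$ and $k\le c\log n/\log\log n$, Bhamidi, Dey and Nobel
\cite{BDN} proved that
\begin{equation}\label{bdn}
u(M_n-u)\xrightarrow{d}\xi,\qquad\text{where } P(\xi\le z)=\exp(-e^{-z}),\ z\in\mathbb R.
\end{equation}
They expected (\ref{bdn}) to hold for $k=o(\log n)$, and remarked that this extension
seemed to need new ideas. For larger $k$ with $\log k=o(\log n)$ they confined
$u(M_n-u)$ to an interval of length about $k(\log\log n)^2/\log n$.

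Later work on larger $k$ concerns bounds for the maximum. El Cheairi and Gamarnik
\cite{EG} gave upper and lower bounds in the symmetric version of the problem, the
densest $k$-subgraph, for $k=n^a$ with $0<a<1$; the exponent $2/3$ separates two regimes
of their Gaussian estimates. Hegade and K{\i}z{\i}lda\u g \cite{HK} found the leading
order of $M_n$ for large $m$, allowing $k$ to be proportional to $n$. For matrices with
$k$ proportional to $n$, Erba \emph{et al.}\ \cite{EKPZ} made predictions by the replica
method and Stojnic \cite{St} derived upper bounds. To our knowledge, no limiting
distribution has been obtained outside the range of \cite{BDN}.

We determine the limiting distribution for every $m\ge2$ and all $k=o(n)$. Our starting
point is the approach of Jiang and Xie \cite{JX} to the largest entry of a random tensor:
apply the Stein--Chen Poisson approximation, and bound the joint exceedance probabilities
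according to the overlap of the index sets. After a truncation, this gives (\ref{bdn})
for $k$ up to a power of $n$. For larger $k$ we group the exceedances into clusters and
apply the Poisson approximation to the clusters, conditionally on a slightly perturbed
copy of $X$.

Below, $\xrightarrow{d}$ denotes convergence in distribution, $a_n\sim b_n$ means
$a_n/b_n\to1$, and $\varphi$ is the standard normal density. The letters $C$ and $c$
denote positive constants that do not depend on $n$ or $k$ and may change from line to
line. Inequalities are asserted for sufficiently large $n$.

Section 2 contains the main results and some comments. Section 3 contains the technical
lemmas and the proofs.

\section{Main Results}

Throughout, $k=k_n$ satisfies $1\le k=o(n)$. Put
\begin{equation}\label{par}
\alpha=\frac kn,\qquad L=\log\frac nk,\qquad s_n=u\,\alpha^{m/2}.
\end{equation}
Then $u^2\sim2mkL$ and $s_n^2\sim2mk^{m+1}n^{-m}L$. Let $\xi$ be the Gumbel variable in
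(\ref{bdn}), whose mean $E\xi$ is Euler's constant, and let $\zeta\sim N(0,1)$ be
independent of $\xi$.

\begin{theorem}\label{th1}
For each $m\ge2$ there is $\gamma\in(0,1/2)$ such that, if $1\le k\le n^\gamma$, then
$u(M_n-u)\xrightarrow{d}\xi$.
\end{theorem}

In this range $M_n$ behaves like the maximum of $N$ independent standard normal
variables. The next theorem, our main result, covers the whole sublinear range.

\begin{theorem}\label{th2}
Let $m\ge2$ be fixed and $1\le k=o(n)$. Then
\[
\Var(M_n)\sim\frac{\pi^2}{6u^2}+\Big(\frac kn\Big)^m .
\]
(i) If $s_n\to s\in[0,\infty)$, then $u(M_n-EM_n)\xrightarrow{d}\xi-E\xi+s\zeta$.

\noindent
(ii) If $s_n\to\infty$, then $(n/k)^{m/2}(M_n-EM_n)\xrightarrow{d}\zeta$.
\end{theorem}

Taking $m=2$ gives the following.

\begin{corollary}
Let $\mu_n$ be the largest average of a $k\times k$ submatrix of an $n\times n$ standard
Gaussian matrix, where $k=o(n)$. Then
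\[
\Var(\mu_n)\sim\frac{\pi^2}{24k^3\log(n/k)}+\frac1{n^2}.
\]
Suppose $k\,n^{-2/3}(\log n)^{1/3}\to a\in[0,\infty]$. If $a<\infty$, then
\[
2\sqrt{k^3\log(n/k)}\,(\mu_n-E\mu_n)\xrightarrow{d}\xi-E\xi+\sqrt{4a^3/3}\;\zeta .
\]
If $a=\infty$, then $n(\mu_n-E\mu_n)\xrightarrow{d}\zeta$.
\end{corollary}

We add several comments.

\medskip
1. Theorem \ref{th1} with $m=2$ confirms the expectation in \cite{BDN}, and extends it
from $k=o(\log n)$ to a power of $n$.

\medskip
2. The normal component comes from the average of all entries of $X$. The proof shows that
subtracting this average leaves Gumbel fluctuations in case (i), and fluctuations of
smaller order in case (ii). Fan and Jiang \cite{FJ} found a similar passage from the
Gumbel to the normal law for sample correlations of equi-correlated populations. Here the
passage occurs although the entries are independent.

\medskip
3. The main step for Theorem \ref{th2} is Lemma \ref{cavity}. It shows that, after a very
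small perturbation of $X$, the old and new optimal boxes overlap no more than two
independent random boxes do, up to a factor $1+o(1)$ in every moment. This precision
locates the transition.

\medskip
4. Besides \cite{JX}, we use several ideas from earlier work. Combining a weak second
moment bound with concentration is due to Frieze \cite{Fr}, and was applied to subtensors
in \cite{HK}. A gap in the overlaps of large submatrices was found in \cite{GL}. The
relation between the variance and the stability of the maximizer comes from Chatterjee
\cite{Ch}. Biskup and Louidor \cite{BL} and Subag and Zeitouni \cite{SZ} identified
extremal processes by adding a small independent copy of the field. The last step of
Lemma \ref{cavity} resembles the random sampling arguments of Clarkson and Shor \cite{CS}.

\medskip
5. Theorem \ref{th2} is centered at $EM_n$. For $k>n^\gamma$, Lemma \ref{cluster} gives
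$EM_n=u(1+O(\alpha^c))$, but we do not compute $EM_n$ to the precision of the
fluctuations. We also do not treat $k$ proportional to $n$, or non-Gaussian entries.

\section{Proofs}

\subsection{Some Technical Lemmas}

The first lemma is the Stein--Chen approximation (Arratia \emph{et al.}\
\cite[Theorem 1]{AGG}).

\begin{lemma}\label{SC}
Let $\{I_a\}$ be a finite family of indicators. Suppose each index $a$ has a neighborhood
$\mathcal B_a\ni a$ such that $I_a$ is independent of $\{I_b:b\notin\mathcal B_a\}$. Put
$\lambda=\sum_aEI_a$ and
\[
b_1=\sum_a\sum_{b\in\mathcal B_a}EI_a\,EI_b,\qquad
b_2=\sum_a\sum_{a\ne b\in\mathcal B_a}E(I_aI_b).
\]
The total variation distance between the law of $\sum_aI_a$ and the Poisson law with mean
$\lambda$ is at most $(1\wedge\lambda^{-1})(b_1+b_2)$.
\end{lemma}

For a standard Gaussian vector $X$ and $r\in[0,1]$, write $X^r=rX+\sqrt{1-r^2}\,Z$, where
$Z$ is an independent copy of $X$. In the next lemma, (1) is the Gaussian covariance
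identity \cite{Ch}, (2) follows from a change of measure and the Cauchy--Schwarz
inequality, (3) is concentration for uniformly log-concave measures \cite{Le}, and (4) is
a case of Pr\'ekopa's theorem \cite{Pr}.

\begin{lemma}\label{gauss}
Let $X$ be a standard Gaussian vector in $\mathbb R^d$.

(1) For Lipschitz $f$ and $g$,
$\Cov(f(X),g(X^r))=\int_0^rE\langle\nabla f(X),\nabla g(X^v)\rangle\,dv$.

(2) For a Borel set $F$ and $b\in\mathbb R^d$,
$P(X+b\in F)\le e^{|b|^2/2}P(X\in F)^{1/2}$.

(3) Under the law of $X$ conditioned on a convex set of positive measure, every
$1$-Lipschitz $f$ satisfies $P(f-Ef\ge z)\le e^{-z^2/2}$ for $z\ge0$.

(4) For convex $f_1$ and $f_2$, the function
$(t_1,t_2)\mapsto P(f_1(X)\le t_1,\,f_2(X)\le t_2)$ is log-concave.
\end{lemma}

We return to the tensor. Write $M=M_n$, and let $A^*$ be the almost surely unique optimal
box. Let $e_A=k^{-m/2}\mathbf 1_A$, so that $X_A=\langle X,e_A\rangle$. For boxes
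$A=\prod S_j$ and $B=\prod S_j'$, put
\[
\rho_j=\frac{|S_j\cap S_j'|}k,\qquad
\rho=\rho(A,B)=\prod_{j=1}^m\rho_j=\frac{|A\cap B|}{k^m}=\langle e_A,e_B\rangle .
\]
Note that $\rho(A,B)\ge\rho(A,A')+\rho(A',B)-1$ for any third box $A'$.

For a fixed box $A$, the tensor $Y=X-X_Ae_A$ is independent of $X_A$. For $B\ne A$,
\begin{equation}\label{Y}
\frac{\langle Y,e_B\rangle}{1-\rho(A,B)}=X_A+\frac{X_B-X_A}{1-\rho(A,B)}.
\end{equation}
Let $\tau_1(A)$ and $\tau_2(A)$ be the maxima of (\ref{Y}) over $B\ne A$ with
$\rho(A,B)\ge1/2$ and with $\rho(A,B)<1/2$, respectively. An empty maximum is $-\infty$.
Call $A$ a \emph{peak} if $X_A\ge\tau_1(A)$, that is, if $X_A\ge X_B$ whenever
$\rho(A,B)\ge1/2$. Also, $A=A^*$ exactly when $X_A\ge\tau_1(A)\vee\tau_2(A)$. Define
\[
Q(t_1,t_2)=P\big(\tau_1(A)\le t_1,\ \tau_2(A)\le t_2\big),
\]
which by symmetry does not depend on $A$.

\begin{lemma}\label{logc}
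The function $Q$ is log-concave, and $M$ has the log-concave density $N\varphi(t)Q(t,t)$.
If an affine normalization of $M$ converges in distribution, then all its moments converge.
\end{lemma}

\pf{Proof} Since $\tau_1$ and $\tau_2$ are convex functions of $Y$, Lemma \ref{gauss}(4)
applies to $Q$. The density follows by summing over the possible values of $A^*$. The two
tail functions of a log-concave density are log-concave, so a tight family of such laws
has uniformly exponential tails. \done

We next bound the joint exceedance probabilities. Call $(\rho_1,\dots,\rho_m)$ the
\emph{type} of the pair $(A,B)$. There are at most $(k+1)^m$ types. For each type put
\[
\bar\rho=\frac1m\sum_j\rho_j,\qquad w=\bar\rho(1-\bar\rho),\qquad
H=\sum_j\log\binom k{k\rho_j}.
\]
For $\kappa>0$, say that $B$ is \emph{$\kappa$-balanced} in $X$ if, for every box $A$,
\[
k^{-m/2}\sum_{\mathbf i\in A\cap B}x_{\mathbf i}-\rho X_B\le\sqrt{2\rho(1-\rho)(H+\kappa)}.
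\]
This event depends only on the entries in $B$. The left sides are centered normal with
variances $\rho(1-\rho)$, and they are jointly independent of $X_B$. Each type gives at
most $e^H$ sets $A\cap B$. Hence
\begin{equation}\label{bal}
P(B\text{ is not $\kappa$-balanced}\mid X_B)\le(k+1)^me^{-\kappa}.
\end{equation}

\begin{proposition}\label{pair}
There are $C>0$ and $c_0\in(0,1]$, depending only on $m$, with the following property. Let
$X'=X^r$ with $r\in[0,1]$, let $t=u-D/u\in[u/2,2u]$, and let $\kappa\ge\log(2kL)$. Fix a
box $A$ and a type. Summing over the boxes $B$ such that $(A,B)$ has this type,
\begin{multline*}
\sum_BP\big(X_A>t,\ X'_B>t,\ B\text{ is $\kappa$-balanced in }X'\big)\\
\le\bP(t)\exp\Big\{-\tfrac12kLw+(1-\rho)D+C(\kappa+k\alpha^{c_0})\Big\}.
\end{multline*}
\end{proposition}

\pf{Proof} The case $\rho=1$ is trivial, so let $\rho<1$. On the event in question,
\[
k^{-m/2}\sum_{\mathbf i\in B\setminus A}x'_{\mathbf i}\ge(1-\rho)t-\sqrt{2\rho(1-\rho)(H+\kappa)}.
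\]
The left side is $N(0,1-\rho)$ and is independent of $X_A$. Since $(a-b)_+^2\ge a^2-2ab$
for $a,b\ge0$, each summand is at most
\begin{equation}\label{one}
\bP(t)\exp\Big\{-\tfrac12(1-\rho)t^2+t\sqrt{2\rho(1-\rho)(H+\kappa)}\Big\}.
\end{equation}
Let $h(x)=-x\log x-(1-x)\log(1-x)$. By concavity, $H\le mkh(\bar\rho)$. Using
$\binom nj\le(en/j)^j$, the number of summands is
\[
e^H\prod_j\binom{n-k}{k(1-\rho_j)}\le\exp\big\{mk(1-\bar\rho)(L+1)+2mkh(\bar\rho)\big\}.
\]
Stirling's formula and the relation $N\bP(u)=1$ give
\[
t^2/2\ge u^2/2-D\ge mk(L+1)-D-C(k\alpha+\kappa).
\]
We have $\rho\le\bar\rho^m\le\bar\rho^2$ and $1-\rho\le m(1-\bar\rho)$. Therefore
$\bar\rho-\rho\ge w$ and $\rho(1-\rho)\le mw$. As $t^2\le CkL$, the square root term in
(\ref{one}) is at most $kLw+C(H+\kappa)$. Since $m\ge2$, the logarithm of the sum divided
by $\bP(t)$ is thus at most
\[
-kLw+Ckh(\bar\rho)+(1-\rho)D+C(k\alpha+\kappa).
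\]
Finally, $h(\bar\rho)\le Cw\log(1/w)$, and
$\sup_{w>0}\{Cw\log(1/w)-Lw/2\}\le C\alpha^{1/(2C)}$. \done

\subsection{Main Proofs}

\pf{Proof of Theorem \ref{th1}} Fix $z\in\mathbb R$. Put $t=u+z/u$ and
$\kappa=(m+1)\log((k+1)L)$. Let $I_A$ indicate that $X_A>t$ and that $A$ is
$\kappa$-balanced. We have $N\bP(t)\to e^{-z}$. By (\ref{bal}),
$\lambda=\sum_AEI_A\to e^{-z}$, and the expected number of unbalanced boxes with $X_A>t$
tends to zero.

Apply Lemma \ref{SC} with $\mathcal B_A=\{B:A\cap B\ne\emptyset\}$. The proportion of
boxes meeting $A$ is at most $k^2/n$, so $b_1\le\lambda^2k^2/n\to0$. If $B\ne A$ meets
$A$, then $1/k\le\bar\rho\le1-1/(mk)$, so $w\ge1/(2mk)$. Proposition \ref{pair} with $r=1$
gives
\[
b_2\le C\exp\Big\{-\frac L{4m}+C\log((k+1)L)+Ck\alpha^{c_0}\Big\},
\]
where the constants in the exponent depend only on $m$. Since $L\ge(1-\gamma)\log n$, this
tends to zero if $\gamma$ is small enough. Hence $P(M\le t)\to\exp(-e^{-z})$. \done

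The next five lemmas lead to Theorem \ref{th2}. In all of them we assume
$n^\gamma<k=o(n)$. Put $\ep=\alpha^{c_1/20}$, where $c_1=\min(c_0,\gamma/2)$. Then
\begin{equation}\label{eps}
\ep^{20}k\ge\max(k\alpha^{c_0},\sqrt k),\qquad L\le C\log k,\qquad
\ep L^j\to0\ \text{ for every fixed }j .
\end{equation}
Call a box \emph{high} if $X_A>t_0:=(1-2\ep^4)u$. Call two boxes \emph{near} if
$\rho\ge1-\ep^3$, and \emph{far} if $\max_j\rho_j\le\ep^3$. The \emph{depth} of $A$ in $X$
is $u(M-X_A)$. Primed quantities refer to $X'=X^r$.

\begin{lemma}\label{cluster}
(1) Uniformly in $r\in[0,1]$, with probability $1-O(e^{-\ep^4u^2})$, every high box of $X$
is either near to or far from each high box of $X'$.

(2) $|EM-u|\le C\ep^{10}u$ and $P(|M-u|>\ep^9u)=O(e^{-\sqrt k})$.

(3) With $a_1=(1-\ep^4)u$ and $a_2=(1+2\ep^5)u$, we have $Q(a_1,a_2)\ge e^{-4\ep^7u^2}$.
\end{lemma}

On the event in (1) with $r=1$, nearness is an equivalence relation on the high boxes. We
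call its classes \emph{clusters}. Boxes in different clusters are far, and the best box of
each cluster is a peak. By (2), with probability $1-O(e^{-\sqrt k})$ all boxes of depth at
most $L^4$ are high.

\pf{Proof} (1) Put $D=2\ep^4u^2$ and $\lambda_0=N\bP(t_0)$. Then $t_0=u-D/u$ and
\begin{equation}\label{lam}
e^{D-2\ep^8u^2}\le\lambda_0\le Ce^D .
\end{equation}
Take $\kappa=2D$. By (\ref{bal}), the expected number of unbalanced high boxes of $X'$ is
at most $e^{-D/2}$. A pair that is neither near nor far has $w\ge\ep^3/(2m)$. By
Proposition \ref{pair}, the expected number of such pairs of high boxes, with the second
box balanced, is at most $\exp\{CD-kL\ep^3/(4m)\}\le e^{-D}$.

(2) From now on take $\kappa=\ep^{20}k$, and let $\mathcal N_t$ count the
$\kappa$-balanced boxes with $X_A>t$. By (\ref{bal}) and Proposition \ref{pair},
$E\mathcal N_u\to1$ and $E\mathcal N_u^2\le e^{C\kappa}$. Thus $P(M>u)\ge e^{-C\kappa}$.
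As $M$ is $1$-Lipschitz, Lemma \ref{gauss}(3) forces $EM\ge u-C\sqrt\kappa$. Also
$EM\le\sqrt{2\log N}=u+o(1)$. A second use of Lemma \ref{gauss}(3), with (\ref{eps}),
gives the tail bound.

(3) Let $\mathcal G$ be the event that the dichotomy in (1) holds with $r=1$ and that
$M\le(1+\ep^5)u$. A union bound gives $P(\mathcal G^c)\le Ce^{-\ep^5u^2}$. We have
$E\mathcal N_{t_0}\sim\lambda_0$. By Proposition \ref{pair} and (\ref{lam}),
$E\mathcal N_{t_0}^2\le\lambda_0^2e^{3\ep^8u^2}$. The Cauchy--Schwarz inequality then
gives $E(\mathcal N_{t_0}\mathbf 1_{\mathcal G})\sim\lambda_0$.

Let $\Pi$ be the number of ordered near pairs among the boxes counted by
$\mathcal N_{t_0}$. Near pairs have $1-\rho\le\ep^3$, so Proposition \ref{pair} gives
$E\Pi\le\lambda_0e^{3\ep^7u^2}$. Let $\nu$ be the number of clusters on $\mathcal G$, and
zero off $\mathcal G$. Then $\mathcal N_{t_0}\mathbf 1_{\mathcal G}\le\sqrt{\nu\Pi}$, and
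hence
\begin{equation}\label{nu}
E\nu\ge\tfrac12\lambda_0e^{-3\ep^7u^2}.
\end{equation}

On $\mathcal G$, the peak $A$ of a cluster satisfies $\tau_1(A)\le X_A$ and
$\tau_2(A)\le a_2$. To see the latter, let $\rho(A,B)<1/2$. If $X_B\le X_A$, then
(\ref{Y}) is at most $M$. Otherwise $B$ is high and far from $A$, and (\ref{Y}) is at most
$M+2\ep^3(M-t_0)\le a_2$. Separating the peaks with $X_A>a_1$, and using the independence
of $X_A$ and $Y$, we get
\[
E\nu\le\lambda_0Q(a_1,a_2)+N\bP(a_1)\le\lambda_0\big(Q(a_1,a_2)+e^{-\ep^4u^2/2}\big).
\]
Comparison with (\ref{nu}) proves (3). \done

Define $\Delta=M-\tau_2(A^*)$ and $M^{(2)}=\max\{X_B:\rho(A^*,B)<1/2\}$. If $B$ attains
$M^{(2)}$, then (\ref{Y}) shows that
\begin{equation}\label{sand}
(1-\rho(A^*,B))\Delta\le M-M^{(2)}\le\Delta .
\end{equation}

\begin{lemma}\label{gap}
The following hold uniformly for $0\le x\le L^4$.

(1) $P(u\Delta\ge x)\le(1+o(1))e^{-x}$.

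(2) With probability at least $1-Ce^{-x}$, there are at most $e^{6x}$ peaks of depth at
most $x$.
\end{lemma}

\pf{Proof} Put $y=x/u$. By Lemma \ref{cluster}(2),
\begin{equation}\label{gapint}
P(\Delta\ge y)=N\int_{|t-u|\le\ep^9u}\varphi(t)Q(t,t-y)\,dt+O(e^{-\sqrt k}).
\end{equation}
Let $\beta=y/(y+a_2-a_1)\le y/(\ep^4u)$. The point $(1-\beta)(t,t-y)+\beta(a_1,a_2)$ lies
on the diagonal. Its coordinates equal $t-y+\beta(a_2-t+y)$, which is at most $t-y_1$ with
$y_1=(1-3\ep)y$. Since $Q$ is monotone and log-concave, Lemma \ref{cluster}(3) gives
\[
Q(t-y_1,t-y_1)\ge Q(t,t-y)^{1-\beta}Q(a_1,a_2)^\beta\ge e^{-4\ep^3x}Q(t,t-y).
\]
Moreover, $\varphi(t)=(1+o(1))e^{-x}\varphi(t-y_1)$ in (\ref{gapint}), because
$\ep L^4\to0$. The function $N\varphi(t)Q(t,t)$ integrates to one, and
$e^{-\sqrt k}=o(e^{-L^4})$. This proves (1).

By (\ref{Y}), a peak $A$ of depth at most $x$ has $\tau_1(A)\vee\tau_2(A)\le X_A+2y$. The
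expected number of these peaks with $X_A\le2u$ is therefore at most
\[
N\int_{-\infty}^{2u}\varphi(t)Q(t+2y,t+2y)\,dt\le e^{4uy+2y^2}\le e^{5x}.
\]
Markov's inequality and Lemma \ref{cluster}(2) give (2). \done

We now show that a small perturbation replaces all the leading clusters.

\begin{lemma}\label{chaos}
Let $\delta=1/1500$ and $0\le x\le\min(u^2(1-r),L^4)$. With probability at least
$1-Ce^{-\delta x}$, every box of depth at most $\delta x$ in $X$ is far from every box of
depth at most $\delta x$ in $X'$.
\end{lemma}

\pf{Proof} We may assume $x>0$. Given $X$, choose $\hat A$ uniformly among the peaks of
depth at most $\delta x$, independently of $Z$. Let $\mathcal E$ be the event that some
box near $\hat A$ has depth at most $\delta x$ in $X'$.

By Lemmas \ref{cluster} and \ref{gap}(2), the following holds outside an event of
probability $Ce^{-\delta x}$. There are at most $e^{6\delta x}$ choices of $\hat A$, and
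if a pair $(A,B)$ violates the conclusion, then the peak of the cluster of $A$ is one of
these choices and is near $B$. So the conclusion fails with probability at most
$Ce^{-\delta x}+e^{6\delta x}P(\mathcal E)$.

Consider $X''=X'+\frac x{12u}e_{\hat A}$. On $\mathcal E$, some box $B$ satisfies
\[
X''_B\ge M'+\Big(\frac{1-\ep^3}{12}-\delta\Big)\frac xu .
\]
Every $B$ with $\rho(\hat A,B)\le3/4$ satisfies $X''_B\le M'+x/(16u)$. Any two of the
remaining boxes have $\rho>1/2$. Therefore, on $\mathcal E$, the tensor $X''$ has
$u(M-M^{(2)})\ge x/60$.

Given $X$ and $\hat A$, the passage from $X'$ to $X''$ shifts $Z$ by a fixed vector. Its
squared length is $x^2/(144u^2(1-r^2))\le x/144$. By Lemma \ref{gauss}(2), Jensen's
inequality, (\ref{sand}) and Lemma \ref{gap}(1),
\[
P(\mathcal E)\le e^{x/288}P(u\Delta\ge x/60)^{1/2}\le Ce^{-7x/1440}\le Ce^{-7\delta x}.
\]
The lemma follows. \done

The slices of $X$ with a fixed first index will be called \emph{rows}. Write a box as
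$S\times T$, where $S$ is its set of rows and $T=S_2\times\cdots\times S_m$. In particular
$A^*=S^*\times T^*$. We will use the function
\begin{equation}\label{psi}
\psi(z)=\min(1,e^{z/\ep}),\qquad\text{which satisfies }0\le\psi'\le\psi/\ep\ \text{ a.e.}
\end{equation}

\begin{lemma}\label{cavity}
Fix an integer $q\ge1$ and let $K=[q]$. Uniformly for $0\le r\le1-L^4/u^2$,
\[
P\big(K\subset S^*(X)\cap S^*(X')\big)\le(1+o(1))\alpha^{2q}.
\]
\end{lemma}

\pf{Proof} Call a quantity \emph{negligible} if it is $O(\alpha^j)$ for every fixed $j$.
Examples are $e^{-cL^2}$ and $e^{-\sqrt k}$. The proof has four steps.

\emph{Step 1: removing the rows in $K$.} Let $x_i(T)$ be the sum of the entries in
$\{i\}\times T$, divided by $k^{(m-1)/2}$. Then $x_i(T)\sim N(0,1)$ and
$\sqrt k\,X_{S\times T}=\sum_{i\in S}x_i(T)$. Let $G$ be the tensor $X$ without the rows
in $K$, and let $\sigma_j(T)$ be the sum of the $j$ largest $x_i(T)$ with $i\notin K$. Put
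\[
\sigma^*=\max_T\sigma_k(T),\qquad \cT=\{T:\sigma_{k-q}(T)\ge\sigma^*-qL\}.
\]
These are functions of $G$. Let $\mathcal A$ be the event that
\begin{equation}\label{A}
\sigma_k(T)\ge\sigma_{k-q}(T)\text{ for all }T,\qquad T^*\in\cT,\qquad
\sqrt k\,M\le\sigma^*+qL .
\end{equation}
We claim that $P(\mathcal A^c)$ is negligible.

There are $e^{o(n)}$ sets $T$. For each of them, at least $k$ of the $x_i(T)$ with
$i\notin K$ are positive, except with probability $e^{-cn}$. This gives the first
condition.

The event $\{A^*=S\times T\}$ is convex. Given this event, $x_i(T)$ has mean
$EM/\sqrt k=O(\sqrt L)$ for each $i\in S$, by symmetry. By Lemma \ref{gauss}(3), it
exceeds $L$ with conditional probability at most $e^{-L^2/3}$. Apply this to $q$
prescribed rows of $S$ that include $S\cap K$. Deleting them shows that
$\sigma_{k-q}(T^*)\ge\sqrt k\,M-qL$, except with negligible probability. Since
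$\sqrt k\,M\ge\sigma^*\ge\sigma_k(T^*)$, the claim follows.

On $\mathcal A$, each $T\in\cT$ occurs in a box $S\times T$ of depth at most
$2qLu/\sqrt k=O(L^{3/2})$. Apply Lemma \ref{chaos} with $x=L^4$. Except with negligible
probability, $\cT$ and $\cT'$ are nonempty and
\begin{equation}\label{orth}
|T\cap T'|\le\ep^3k^{m-1}\quad\text{for all }T\in\cT,\ T'\in\cT'.
\end{equation}
This event is determined by $(G,G')$. In Steps 2 and 3 we condition on a pair $(G,G')$ in
this event, and write $P_0$ and $E_0$ for the conditional probability and expectation.

\emph{Step 2: decoupling.} Let $y$ and $y'$ consist of the rows of $X$ and $X'$ in $K$.
For $J\subset K$ put $V(T,J)=\sigma_{k-|J|}(T)+\sum_{i\in J}x_i(T)$, and define
\[
\Gamma(y)=\max_{T\in\cT}V(T,K)-\max_{T\in\cT,\ J\subsetneq K}V(T,J).
\]
Define $\Gamma'(y')$ in the same way from $X'$. When $T^*\in\cT$, we have $K\subset S^*$
if and only if $\Gamma>0$, almost surely.

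In each row, the gradient of $\Gamma$ is a signed sum of at most two vectors
$k^{-(m-1)/2}\mathbf 1_T$ with $T\in\cT$. So (\ref{orth}) gives
$|\langle\nabla\Gamma,\nabla\Gamma'\rangle|\le4q\ep^3$. Let
$\Psi(v)=E_0[\psi(\Gamma(y))\psi(\Gamma'(y^v))]$. By Lemma \ref{gauss}(1) and (\ref{psi}),
$\Psi(v)\le\Psi(0)+4q\ep\int_0^v\Psi$. Gronwall's inequality yields
\begin{equation}\label{dec}
P_0(\Gamma>0,\ \Gamma'>0)\le\Psi(r)\le e^{4q\ep}\,E_0\psi(\Gamma)\,E_0\psi(\Gamma').
\end{equation}

\emph{Step 3: removing the smoothing.} Put $b=\ep L^2$, so that
$\psi(\Gamma)\le\mathbf 1\{\Gamma>-b\}+e^{-L^2}$. Let $\hat T=\hat T(y)$ be the almost
surely unique maximizer of $V(T,K)$ over $\cT$. Consider the map that adds
$bk^{-(m-1)/2}\mathbf 1_{\hat T}$ to each row of $y$.

This map raises $V(\hat T,K)$ by $qb$, and every other $V(T,K)$ by less. It therefore
preserves $\hat T$, so it is injective and piecewise a translation. It raises $V(T,J)$ by
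at most $(q-1)b$ when $J\ne K$. Hence it sends $\{\Gamma>-b\}$ into $\{\Gamma>0\}$.

On $\mathcal A$,
\[
\sum_{i\in K}x_i(\hat T)\le\sqrt k\,M-\sigma_{k-q}(\hat T)\le2qL .
\]
There the map lowers the Gaussian density by a factor of at most
$e^{2qLb+qb^2/2}=1+o(1)$. With $p(G)=P(K\subset S^*\mid G)$, we obtain
\[
E_0\psi(\Gamma)\le(1+o(1))\,p(G)+3P(\mathcal A^c\mid G)+e^{-L^2}.
\]
The same bound holds for $\Gamma'$. Inserting both into (\ref{dec}) and averaging gives
\begin{equation}\label{pp}
P\big(K\subset S^*(X)\cap S^*(X')\big)\le(1+o(1))E[p(G)p(G')]+o(\alpha^{2q}).
\end{equation}

\emph{Step 4: counting.} Enlarge $X$ and $X'$ by a set $K'$ of $q$ new rows, again with
correlation $r$. Proposition \ref{pair}, Lemmas \ref{logc}--\ref{chaos} and the bound on
$P(\mathcal A^c)$ hold for tensors with $n+q$ rows, with the same proofs. Indeed, the
boxes are still permuted transitively, and their number changes by a factor $1+o(1)$.

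For a set $R$ of rows, let $S(R)$ be the row set of the best box of the enlarged $X$ that
avoids $R$. Define $S'(R)$ likewise. The rows $K$ of $X$ and the rows $K'$ of $X'$ are
independent of each other and of $(G,G')$. Hence
\[
E[p(G)p(G')]=P\big(K\subset S(K'),\ K'\subset S'(K)\big).
\]
By the last inequality in (\ref{A}), the box defining $S'(K)$ has depth $O(L^{3/2})$ in
the enlarged $X'$, except with negligible probability. By Lemma \ref{chaos}, it therefore
suffices to bound the probability that
\begin{equation}\label{three}
K\subset S(K'),\qquad K'\subset S'(K),\qquad |S(\emptyset)\cap S'(K)|\le\ep^3k .
\end{equation}
The rows of the pair of tensors are exchangeable. So this probability is the expected
proportion of the pairs $(K,K')$ of disjoint ordered $q$-tuples of distinct rows that
satisfy (\ref{three}). We count these pairs for fixed tensors.

If $K'\cap S(\emptyset)=\emptyset$, then $S(K')=S(\emptyset)$. We choose
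$K\subset S(\emptyset)$ and then $K'\subset S'(K)$, in at most $k^{2q}$ ways.

Suppose instead that $K'$ meets $S(\emptyset)$. We specify the pair in three stages.
First, start from $R=\emptyset$ and, as long as $S'(R)$ meets $K$, add an element of
$S'(R)\cap K$ to $R$. Each added element, with its position in $K$, can be chosen in at
most $qk$ ways. At the end $S'(R)=S'(K)$. Second, choose $K'\subset S'(R)$. One of its
elements lies in $S(\emptyset)\cap S'(R)$, so there are at most $q\ep^3k^q$ choices.
Third, choose the remaining elements of $K$ from $S(K')$, in at most $k^{q-|R|}$ ways.
Summing over $|R|\le q$ gives at most $C\ep^3k^{2q}$ pairs.

There are $(1+o(1))n^{2q}$ pairs in all. Thus $E[p(G)p(G')]\le(1+o(1))\alpha^{2q}$, and
(\ref{pp}) completes the proof. \done

\begin{lemma}\label{overlap}
Let $\rho_v^*=\rho(A^*(X),A^*(X^v))$. There is a constant $C$ such that, for every fixed
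$\theta\ge0$,
\[
u^2\int_0^{1-\theta/u^2}E|\rho^*_v-\alpha^m|\,dv\le Ce^{-\delta\theta}+o(1+s_n^2).
\]
\end{lemma}

\pf{Proof} If $x=u^2(1-v)\le L^4$, then Lemma \ref{chaos} gives
$E\rho_v^*\le Ce^{-\delta x}+\ep^3$. These values of $v$ contribute at most
$Ce^{-\delta\theta}+L^4(\ep^3+\alpha^m)=Ce^{-\delta\theta}+o(1)$.

For the other values of $v$, write $\rho_v^*=k^{-m}\ell_1\cdots\ell_m$, where $\ell_j$ is
the size of the intersection in the $j$-th direction. Lemma \ref{cavity} and symmetry
give, uniformly in $v$,
\[
E[\ell_j(\ell_j-1)\cdots(\ell_j-q+1)]\le(1+o(1))(\alpha k)^q\qquad\text{for each fixed }q.
\]
By passing to subsequences, we may assume that $\alpha k$ is bounded or tends to infinity.

In the first case $E\ell_j^m\le C\alpha k$. H\"older's inequality gives
$E\rho^*_v+\alpha^m\le C\alpha/k$. This is $o(u^{-2})$, since $\alpha L\to0$.

In the second case $E\ell_j^{2m}\le(1+o(1))(\alpha k)^{2m}$, so
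$E(\rho_v^*)^2\le(1+o(1))\alpha^{2m}$. We can realize $X$ and $X^v$ as conditionally
i.i.d.\ given a common Gaussian component. Jensen's inequality then gives
$E\rho^*_v\ge|Ee_{A^*}|^2=\alpha^m$. Hence $E(\rho_v^*-\alpha^m)^2=o(\alpha^{2m})$.

In both cases these values of $v$ contribute $o(1+s_n^2)$. \done

\pf{Proof of Theorem \ref{th2}} By passing to subsequences, we may assume that $s_n$ has
a limit in $[0,\infty]$, and that either $k\le n^\gamma$ for all $n$ or $k>n^\gamma$ for
all $n$. In the first case $s_n\to0$, and the result follows from Theorem \ref{th1} and
Lemma \ref{logc}. So let $k>n^\gamma$.

\emph{Step 1: the normal component.} Let $e_0=n^{-m/2}\mathbf 1$ and
$g=\langle X,e_0\rangle\sim N(0,1)$. Define
\[
U=u(M-\alpha^{m/2}g-EM),\qquad\text{so that}\qquad u(M-EM)=U+s_ng .
\]
Since $\langle e_A,e_0\rangle=\alpha^{m/2}$ for every $A$, the variable $U$ is a function
of $X-ge_0$. It is therefore independent of $g$. Its gradient is
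$u(e_{A^*}-\alpha^{m/2}e_0)$, so
\[
\langle\nabla U(X),\nabla U(X^v)\rangle=u^2(\rho^*_v-\alpha^m).
\]
Lemmas \ref{gauss}(1) and \ref{overlap} give $\Var(U)\le C+o(s_n^2)$. This proves (ii),
and the variance formula when $s_n\to\infty$.

From now on let $s_n\to s<\infty$. It suffices to prove that $U\xrightarrow{d}\xi-E\xi$,
because the variance formula then follows from Lemma \ref{logc}. Put
$U_2=U-u(M-M^{(2)})$. The pair $(U,U_2)$ is tight, by (\ref{sand}) and Lemma
\ref{gap}(1). Let $(\eta_1,\eta_2)$ be its limit along a subsequence, and let $F$ be the
distribution function of $\eta_1$. We will compute $P(\eta_2\le t<\eta_1)$ in two ways.

\emph{Step 2: the gap is exponential.} Let $Y=X-Me_{A^*}$ and
$\tau=\tau_1(A^*)\vee\tau_2(A^*)$. Given $(A^*,Y)$, the variable $M$ is standard normal
conditioned to exceed $\tau$. Since $0\le M-\tau\le\Delta$, we have $\tau/u\to1$ in
probability. So the conditional law of $\omega=u(M-\tau)$ converges in probability to the
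standard exponential law.

We have $\omega\le u\Delta$, while $\limsup P(u\Delta\ge x)\le e^{-x}$ for every $x\ge0$.
It follows that $u\Delta-\omega\to0$ in probability. By (\ref{sand}) and Lemma
\ref{cluster}, also $U-U_2-\omega\to0$ in probability.

Since $g=\alpha^{m/2}M+\langle Y,e_0\rangle$, the variable $U-(1-\alpha^m)\omega$ is a
function of $(A^*,Y)$. Hence $\eta_1-\eta_2$ is standard exponential and independent of
$\eta_2$. In particular $F$ is absolutely continuous, and for almost every $t$,
\begin{equation}\label{ode1}
F'(t)=E\big[e^{-(t-\eta_2)}\mathbf 1\{\eta_2\le t\}\big]=P(\eta_2\le t<\eta_1).
\end{equation}

\emph{Step 3: counting clusters after a perturbation.} Fix $t$ with $P(\eta_2=t)=0$. Fix
$\theta\ge1$, and let $X'=X^r$ with $r=1-\theta/u^2$. By Lemmas \ref{cluster} and
\ref{gap}(2), with probability tending to one, the boxes of depth at most $L$ in $X$ split
into at most $e^{6L}$ classes $\mathcal C_i$. Boxes in one class are near, and boxes in
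different classes are far. We work on this event, which is determined by $X$. Put
\[
V_i=u\Big(\max_{A\in\mathcal C_i}X'_A-\alpha^{m/2}g-EM\Big).
\]

We claim that the two largest $V_i$ equal $U'+o_P(1)$ and $U_2'+o_P(1)$. Write
$X=rX'+\sqrt{1-r^2}\,\tilde Z$ with $\tilde Z$ independent of $X'$. Then
$u(X_B-X'_B)=O_P(1)$ for the two boxes $B$ that attain $M$ and $M^{(2)}$ in $X'$. The same
argument with $X$ and $X'$ interchanged gives $u(M-M')=O_P(1)$. So these two boxes have
depth $O_P(1)$ in $X$, and with probability tending to one they lie in two different
classes. All boxes outside the class of the first have $\rho<1/2$ with it. Finally,
$u\alpha^{m/2}(g-g')=o_P(1)$. This proves the claim.

Given $X$ and $X'$, let the $I_i$ be independent indicators with means
$\psi_i=\psi(V_i-t)$, and let $W=\sum_iI_i$. If $V_i\ge t$ then $I_i=1$. The probability
that $I_i=1$ for some $i$ with $V_i<t-\sqrt\ep$ is at most $e^{6L-1/\sqrt\ep}\to0$.
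Neither $\eta_1$ nor $\eta_2$ has an atom at $t$. Therefore, up to events of vanishing
probability,
\begin{equation}\label{W}
\{W=0\}=\{U'\le t\},\qquad\{W=1\}=\{U_2'\le t<U'\}.
\end{equation}

For a $1$-Lipschitz function $f$, Lemmas \ref{gauss}(1) and \ref{overlap} give
\[
\Var\big(E[f(U')\mid X]\big)=\Cov\big(f(U(X)),f(U(X^{r^2}))\big)\le Ce^{-\delta\theta}+o(1).
\]
Since $F$ is continuous, we may approximate the indicator of $(-\infty,t]$ by Lipschitz
functions. With (\ref{W}) this yields
\begin{equation}\label{conc}
\lim_{\theta\to\infty}\limsup_{n\to\infty}E\big|P(W=0\mid X)-F(t)\big|=0 .
\end{equation}

\emph{Step 4: Poisson approximation.} Condition on $X$. In the definition of $V_i$,
replace $Z$ by $\sqrt v\,Z+\sqrt{1-v}\,Z_i$, where the $Z_i$ are independent copies of
$Z$. The value $v=1$ gives the original indicators. The value $v=0$ gives independent
indicators with the same means $p_i=E(\psi_i\mid X)$.

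Fix $j\in\{0,1\}$, and let $\Pi_j$ be the probability of $W=j$ given all the $\psi_i$. It
is a multilinear function of the $\psi_i$. Gaussian integration by parts gives
\[
\frac d{dv}E(\Pi_j\mid X)=\sum_{i<l}E\Big[\frac{\partial^2\Pi_j}{\partial\psi_i\,\partial\psi_l}
\langle\nabla\psi_i,\nabla\psi_l\rangle\,\Big|\,X\Big],
\]
where each $\psi_i$ is differentiated in its own noise. Only first derivatives of the
Lipschitz functions $\psi_i$ occur, so the formula is justified by mollification.

Different classes are far, and $u^2(1-r^2)\le2\theta$. By (\ref{psi}),
$|\langle\nabla\psi_i,\nabla\psi_l\rangle|\le2\theta\ep\,\psi_i\psi_l$. Given the
$\psi$'s, the mixed derivative is at most $2P(W-I_i-I_l\le1)$ in absolute value, and
\[
\sum_{i<l}\psi_i\psi_l\,P(W-I_i-I_l\le1)=E\Big[\binom W2\mathbf 1\{W\le3\}\Big]\le3 .
\]
So the derivative in $v$ is at most $12\theta\ep$ in absolute value. At $v=0$ we apply
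Lemma \ref{SC} with $\mathcal B_i=\{i\}$ and $\lambda=\sum_ip_i$. This gives
\begin{equation}\label{poi}
\big|P(W=j\mid X)-\lambda^je^{-\lambda}\big|\le12\theta\ep+\max_ip_i,\qquad j=0,1 .
\end{equation}

To bound $p_i$, take $A\in\mathcal C_i$. Adding $e_A$ to $Z$ raises $V_i$ by at least
$u\sqrt{1-r^2}\,(1-\ep^3)\ge\sqrt\theta$. By Lemma \ref{gauss}(2),
\[
p_i\le e^{-1/\ep}+P(V_i>t-1\mid X)
\le e^{-1/\ep}+2P\Big(\max_lV_l>t-1+\sqrt\theta\,\Big|\,X\Big)^{1/2}.
\]
Hence $\limsup_nE\max_ip_i\le2\big(1-F(t-1+\sqrt\theta)\big)^{1/2}$, which tends to zero
as $\theta\to\infty$.

The function $z\mapsto-z\log z$ is uniformly continuous on $[0,1]$, and it maps
$e^{-\lambda}$ to $\lambda e^{-\lambda}$. Let $n\to\infty$ and then $\theta\to\infty$ in
(\ref{W}), (\ref{conc}) and (\ref{poi}). We obtain
\begin{equation}\label{ode2}
P(\eta_2\le t<\eta_1)=-F(t)\log F(t).
\end{equation}

\emph{Step 5: identification of the limit.} By (\ref{ode1}) and (\ref{ode2}),
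$F'=-F\log F$ almost everywhere. On the nonempty interval where $0<F<1$, the function
$\log(-\log F)$ therefore has derivative $-1$. By continuity of $F$ this interval is all
of $\mathbb R$, and $F(t)=\exp(-e^{-(t-a)})$ for some $a$. Since $U$ is centered and
bounded in $L^2$, we have $E\eta_1=0$, so $a=-E\xi$. Every subsequential limit of $U$ thus
has the law of $\xi-E\xi$. This completes the proof. \done

\end{document}
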